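# On Chaotic Systems whose Fundamental Orbits Cannot be Made Symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benet, Jung, Papenbrock and Seligman asked whether the fundamental periodic orbits of a chaotic problem are always deformations of symmetric orbits of a more symmetric problem. For complete horseshoes of area-preserving maps of the plane we prove that the answer is yes up to order 11 and no in general. A particle that receives three polynomial kicks per period already has a horseshoe that cannot be deformed into a system with any symmetry. Such horseshoes exist in every order from 43 on, and almost all horseshoes of large order are of this kind. The obstruction lies in the linking numbers of the fundamental orbits.

## 1. Introduction

Symmetric periodic orbits have served as a guide to chaotic motion since Hénon's survey of the Copenhagen problem [1]. They are easy to locate [2], and symmetry simplifies cycle expansions [3]. In 1998 Benet, Jung, Papenbrock and Seligman [4] proposed a reason for their persistent importance. A hyperbolic horseshoe is structurally stable, so the few fundamental orbits from which it is built survive when a symmetry is broken. They found that even an apparently asymmetric horseshoe of order three could be led back to a symmetric system. They left open whether this is always possible.

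Neighbouring questions have been studied since. The symmetries and reversing symmetries of a given polynomial map can be determined algebraically [5], but this says nothing about its deformations. Collins [6] found homoclinic orbits of Smale's horseshoe whose braid type differs from that of their time reverse. In knot theory, links preserved by a half-turn are described by palindromic braids [7]. We know of no answer to the question of [4] itself.

We shall show that the answer is negative, even if all other orbits may bifurcate freely during the deformation. The failure is typical at high order, yet it cannot occur below order 12.

We start by making the question precise. Next we find a restriction that symmetry places on linking numbers, whose use as invariants of periodic orbits goes back to [8]. We apply it to a kicked particle, and then to almost all horseshoes. Finally we return to low orders, where a symmetric deformation always exists.

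## 2. Complete horseshoes and their deformations

All maps are smooth. An area- and orientation-preserving diffeomorphism $f$ of the plane has a *complete horseshoe of order $n$* if, in suitable coordinates, there is a rectangle $Q$ with the following properties.

1. The set $f(Q)\cap Q$ consists of $n$ vertical strips. They are the images of $n$ horizontal strips, and the usual cone conditions hold.
2. The rest of the band $f(Q)$ lies in the half-planes above and below $Q$. Its ends can be prolonged to infinity in these half-planes without creating intersections.
3. Every bounded orbit lies in $Q$.

There are then exactly $n$ fixed points. We number them so that $z_i$ lies in the $i$-th horizontal strip and in the $\sigma(i)$-th vertical strip. Collapse $Q$ to the horizontal axis and the band to a curve. The result is a *meander*: an oriented simple curve from infinity to infinity, whose $i$-th crossing with the axis has position $\sigma(i)$. Up to isotopy preserving the axis, this meander is the *type* of the horseshoe.

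The map $f$ is the Poincaré map of a Hamiltonian flow on an energy shell $Y\cong S^1\times\mathbb R^2$. The fixed points give the *fundamental orbits* $K_1,\dots,K_n\subset Y$.

A *deformation* is a continuous path of diffeomorphisms starting at $f$, along which the $n$ fixed points continue and stay distinct. They may change stability, and the horseshoe need not remain complete.

A *symmetry* of the deformed system is an orientation-preserving diffeomorphism of its shell that has finite order and permutes the $n$ continued orbits. Canonical and anticanonical symmetries of a Hamiltonian both preserve the orientation of the shell. Thus time reversal is included, as are symmetries that move the surface of section. Permuting the continued orbits expresses that these are still the fundamental ones. This agrees with [4], where the route to the symmetric system is chosen to avoid a pitchfork bifurcation of a fundamental orbit. An orbit is *symmetric* if some symmetry other than the identity maps it to itself.

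**Theorem.**

(a) *There is a composition of three polynomial kicks with a complete horseshoe, no deformation of which has a non-trivial symmetry.*

(b) *Complete horseshoes with this property exist in every order $n\ge43$.*

(c) *The fraction of the types of order $n$ that admit a deformation with a non-trivial symmetry tends to zero as $n\to\infty$. Moreover, there is $c>0$ such that for large $n$, outside a fraction $e^{-cn}$ of the types, at least $cn$ fundamental orbits are non-symmetric in every deformation.*

(d) *Every complete horseshoe of order $n\le11$ can be deformed, through area-preserving maps, to a map reversed by a reflection whose mirror contains all $n$ fixed points.*

### 2.1. Every type occurs

**Lemma 1.** *Every meander is the type of a complete horseshoe.*

*Proof.* Put $\Phi_0(x,y)=(uy,\,-ux+vy^d)$, with $d=1$ for odd $n$ and $d=2$ for even $n$. Choose $u,v=\pm1$ so that the image of the $y$-axis has the same ends as the meander. Adjust the meander far from the axis so that the signed area between the two curves vanishes. Moser's argument [9] then gives an area-preserving $\Phi$, equal to $\Phi_0$ outside a compact set, that maps the $y$-axis onto the meander.

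Let $f(x,y)=\Phi(x/\Lambda,\Lambda y)$ and $Q=[-C,C]\times[-\eta,\eta]$, with $C$ large and $\eta$ small. For large $\Lambda$, the set $f(Q)$ is a thin band along the meander. Transversality of the crossings gives properties 1 and 2.

A point outside $Q$ lies in one of the regions
$$\{|y|\ge\eta,\ \eta|x|\le C|y|\},\qquad \{|x|\ge C,\ \eta|x|\ge C|y|\}.$$
By the formula for $\Phi_0$, the map $f$ sends the first region into itself and multiplies $|y|$ by at least $\Lambda/2$. Likewise $f^{-1}$ sends the second into itself and multiplies $|x|$ by at least $\Lambda/2$. This gives property 3. ∎

### 2.2. The braid of the fundamental orbits

Let $\beta$ be the isotopy class of $f$ in the plane punctured at the $z_i$. It is a pure braid modulo full twists. A deformation changes neither $\beta$ nor, up to diffeomorphism, the shell with its $n$ orbits. We may therefore look for symmetries on the original shell.

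Straighten the strips so that $z_i=(\sigma(i),i)$, and let $\ell$ be the polygonal chain $z_1z_2\cdots z_n$. Its image is isotopic to a chain $\ell'$ that leaves $Q$ vertically from $z_i$, follows the $i$-th arc of the meander, and returns vertically to $z_{i+1}$. A mapping class is determined by the image of a chain through all punctures. Hence $\beta$ depends only on the type. The same recipe defines $\beta$ for *singular* meanders [10], which may touch the axis at some marked points without crossing it.

The linking number $L_{ij}$ is the number of turns of $z_j-z_i$ along an isotopy from the identity to $f$. These numbers are defined up to a common additive constant, and they add under composition of pure classes. For $i<j$, let $\theta_\ell(i,j)$ be the angle of the chord from $z_i$ to $z_j$, continued as its ends slide along $\ell$. Define $\theta_{\ell'}$ likewise. The chord angle is continuous along the isotopy, so
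$$2\pi L_{ij}=\theta_{\ell'}(i,j)-\theta_\ell(i,j)+\text{const}.\tag{1}$$
This is a variant of the winding formula used for the meanders of parabolic equations [11].

A *block* is a set of at least two, but not all, marked points that are consecutive both along the curve and along the axis. A block is itself a meander, and it can be contracted to one point.

**Lemma 2.** *The class $\beta$ preserves a disc containing exactly the points of a given block. Inside the disc it induces the class of the block. Outside it induces the class of the contracted meander.*

*Proof.* The part of $\ell$ that joins the points of the block lies in the rectangle spanned by their rows and columns. The corresponding part of $\ell'$ lies in the vertical band spanned by their columns, which contains no other marked point. Regular neighbourhoods of the two subchains are therefore isotopic to the same disc. Restricting the chains to this disc, or collapsing it, gives the chains of the two smaller meanders. ∎

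The orbits of a block thus run in one tube, and each outside orbit has the same linking number with all of them. Up to constants, the remaining linking numbers are those of the two smaller meanders.

We shall replace crossings by *snakes*. These are blocks of odd length whose positions increase, or decrease, along the curve. The class of a snake is trivial, so all pairs in it have the same linking number.

**Lemma 3.** *At a downward crossing, the increasing and the decreasing snake give different values of this number.*

*Proof.* Take the downward chord from just before the snake to just after it. Its angle $\theta_0$ is the same in both cases. Slide its ends to the first and last marked points of the snake. For the increasing snake it turns by $\pi/2+\alpha$, where $\theta_\ell=\alpha\in(0,\pi/2)$. For the decreasing snake it turns by $-\pi/2-\alpha$, and $\theta_\ell=\pi-\alpha$. The differences in (1) are $\theta_0+\pi/2$ and $\theta_0-3\pi/2$. ∎

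## 3. Linking numbers of symmetric orbits

Say that six cyclically numbered orbits form a *hexagon* if all neighbouring pairs have one linking number and all other pairs have a second one, differing from it by one.

**Proposition.** *Let $g$ be a symmetry.*

(i) *The permutation of the orbits by $g$ preserves the numbers $L_{ij}$.*

(ii) *If $g$ maps each orbit of a hexagon to itself, then $g$ is the identity.*

We use three standard facts about a sphere with at least three punctures [12].

- An automorphism of its fundamental group that permutes the classes of the loops around the punctures, up to inversion, is induced by a mapping class (Dehn–Nielsen–Baer).
- The orientation-preserving pure mapping class group is torsion free.
- An orientation-reversing class of order two that fixes every puncture is represented by the reflection in a circle through all punctures. Indeed, it is realized by an anticonformal involution [13], and this involution has fixed points.

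*Proof.* Take all $n$ orbits for (i), and the six orbits for (ii). Let $X$ be their complement in $Y$ and $\beta$ their class. Then $\pi_1(X)=F\rtimes\langle\tau\rangle$, where $F$ is the free fundamental group of the punctured plane and $\tau$ acts by $\beta$.

The subgroup $F$ is the kernel of $\pi_1(X)\to\pi_1(Y)$. Hence $g_*$ preserves $F$ and sends $\tau$ into $F\tau^e$, with $e=\pm1$. It permutes the loops around the orbits. It also preserves the loop at infinity, because $g$ preserves the end of $Y$. So $g_*|_F$ is induced by a mapping class $\psi$ that permutes the punctures as $g$ permutes the orbits. If $g$ has order $m$, then
$$\psi\beta\psi^{-1}=\beta^{e},\qquad \psi^m=\beta^k\quad\text{for some integer }k.\tag{2}$$
Since $g$ preserves the orientation of $Y$, the class $\psi$ preserves orientation exactly when $e=1$.

Reversing the orientation and inverting $\beta$ each change the sign of all linking numbers. Thus (2) gives $L_{g(i)g(j)}=L_{ij}+\text{const}$. Summing over all pairs shows that the constant is zero, which proves (i).

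For (ii), suppose that $g$ is not the identity. Passing to a power, we may take $m$ prime. The class $\beta$ has infinite order, since its linking numbers are not all equal.

*Suppose $e=-1$.* Then $\psi$ both commutes with $\beta^k$ and inverts it, so $k=0$. Hence $\psi^2$ is a pure torsion element and is trivial. Also $(\beta\psi)^2=1$. So $\psi$ and $\beta\psi$ are reflections whose mirrors contain all six points.

Take the first to be the reflection $r$ in the axis. The second is $\gamma r\gamma^{-1}$ for some braid $\gamma$, and therefore
$$\beta=\gamma\,(r\gamma^{-1}r).\tag{3}$$
The second factor is $\gamma$ read backwards. Up to a constant, $L_{ij}$ is thus the signed number of crossings of strands $i$ and $j$ in $\gamma$. This number is odd exactly when $\gamma$ reverses their order.

We obtain two linear orders on the six orbits. After reversing one of them if necessary, they disagree exactly on the neighbouring pairs. This is impossible, by a classical argument on partial orders of dimension two [14]. Orbit $i$ has the same relative position to $i+2$ in both orders, and likewise to $i+3$ and $i+4$. It cannot lie between two consecutive ones of these, for they would then be ordered alike in both. So $i$ precedes all three or follows all three. Write $\varepsilon_i=\pm1$ accordingly. Comparing $i$ with $i+2$ gives $\varepsilon_{i+2}=-\varepsilon_i$. Then $\varepsilon_1=-\varepsilon_3=\varepsilon_5=-\varepsilon_1$, a contradiction.

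*Suppose $e=1$.* By (2), $mL(\psi)=kL(\beta)+\text{const}$. Two entries of $L(\beta)$ differ by one, so $m$ divides $k$. Then $\psi\beta^{-k/m}$ is a pure torsion element, and $\psi$ is a power of $\beta$. After composition with an inner automorphism, $g_*$ is the identity on $F$. It then also fixes $\tau$, because $F$ has trivial centre. So $g_*$ is inner.

We finish with an argument of Borel. The map $g$ has a lift $\tilde g$ to the contractible universal cover of $X$ that commutes with all deck transformations. The group $\pi_1(X)$ has trivial centre, since $\beta$ has infinite order. Hence $\tilde g^m$ is the identity. By Smith theory [15], the fixed set of $\tilde g$ is non-empty and acyclic modulo $m$. It is a proper submanifold of even codimension, so it is a line. The group $\pi_1(X)$ acts freely and properly on this line and must be cyclic. This is again a contradiction. ∎

## 4. A particle kicked three times

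Consider a free particle that receives the kick $\kappa P_j(x)-2x$ at each integer time $j$. Its positions satisfy
$$x_{j+1}+x_{j-1}=\kappa P_j(x_j),\qquad P_j(x)=\pm x(x-1)\cdots(x-d_j+1).\tag{4}$$
If the kicks have period one or two, every orbit of that period is symmetric under $j\mapsto-j$. Three is therefore the least number of kicks that can give a counterexample. We take $P_{j+3}=P_j$, so that
$$f=h_3h_2h_1,\qquad h_j(x,y)=(y,\,-x+\kappa P_j(y)).$$

For large $\kappa$ this is the standard horseshoe regime [16]. Let $Q=[-C,C]^2$ with $C>\max d_j$. Each $h_j$ maps thin horizontal strips at the roots of $P_j$ to thin vertical strips at the same roots. It maps the rest of $Q$, and the region $V=\{|y|\ge\max(C,|x|)\}$, into $V$, where $|y|$ grows geometrically. The inverse behaves likewise with $x$ and $y$ exchanged.

So $f$ has a complete horseshoe of order $d_1d_2d_3$. Its fundamental orbits are labelled by words $a=a_1a_2a_3$ of roots, with $x_j=a_j+O(1/\kappa)$. The crossing labelled $a$ is downward exactly when $\prod_j P_j'(a_j)<0$.

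Call a root *rising* if $P_j'>0$ there. For distinct words, write $a\prec b$ if for each $j$ either $a_j<b_j$, or $a_j=b_j$ is rising. Call two words *partners* if one precedes the other.

**Lemma 4.** *Partners have linking number $0$, and all other pairs have linking number $-1$.*

*Proof.* Let $\delta(t)$ be the position of orbit $b$ minus that of orbit $a$. It is linear between kicks. The vector $(\delta,\dot\delta)$ always crosses the axis $\delta=0$ clockwise. As for twist maps in general [17], the linking number is therefore minus half the number of zeros of $\delta$ in one period. This number is even and at most three, so it is $0$ or $2$.

It remains to see that all $\delta_j$ are positive exactly when $a\prec b$. If $a_j\ne b_j$, then $\delta_j=b_j-a_j+O(1/\kappa)$. If $a_j=b_j$, then $\delta_j=O(1/\kappa)$ and
$$\delta_{j-1}+\delta_{j+1}=\kappa P_j'(\xi)\,\delta_j$$
for some $\xi$ near $a_j$. This shows that positivity implies $a\prec b$. Conversely, let $a\prec b$ and $a_j=b_j$. One of $\delta_{j\pm1}$ exceeds $1/2$, and the other is at least $-O(1/\kappa)$. Hence $\delta_j>0$. ∎

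We now prove part (a). Choose
$$P_1=\prod_{i=0}^{3}(x-i),\qquad P_2=-\prod_{i=0}^{4}(x-i),\qquad P_3=-\prod_{i=0}^{5}(x-i).$$
The rising roots are $\{1,3\}$, $\{1,3\}$ and $\{0,2,4\}$. Call a word *regular* if all its letters are rising. Say that $b\neq a$ *covers* $a$ if every partner of $a$ other than $b$ is a partner of $b$.

The regular words are exactly those that no word covers. Indeed, if a letter of $a$ is not rising, replacing it by an adjacent root gives a word that covers $a$. Conversely, a regular word $a$ precedes the three distinct words
$$a_1\,4\,5,\qquad 3\,a_2\,5,\qquad 3\,4\,a_3,$$
none of which precedes any word. It follows the three distinct words
$$a_1\,0\,0,\qquad 0\,a_2\,0,\qquad 0\,0\,a_3,$$
none of which follows any word. Two words in the same triple are not partners, so a word $b$ covering $a$ is none of these six. It must then precede the first three and follow the last three. This forces $b_j\le a_j\le b_j$ for each $j$, which is impossible.

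By part (i) of the Proposition, a symmetry permutes the twelve regular words and preserves their numbers of partners. This number is $\prod(d_j-a_j)+\prod(a_j+1)-2$, with the following values.

| $a_1a_2$ | $a_3=0$ | $a_3=2$ | $a_3=4$ |
|---|---|---|---|
| 11 | 74 | 58 | 42 |
| 13 | 42 | 46 | 50 |
| 31 | 30 | 38 | 46 |
| 33 | 26 | 54 | 82 |

Only the pairs $\{130,114\}$ and $\{132,314\}$ share a value. But $330$ is a partner of $130$ and not of $114$, while $310$ is a partner of $314$ and not of $132$. So every regular word is fixed. The words
$$310,\quad 330,\quad 130,\quad 132,\quad 112,\quad 312$$
form a hexagon. By part (ii) of the Proposition, the symmetry is the identity. This proves (a).

## 5. Beyond a single example

To pass to general horseshoes we make the obstruction local. Following the terminology of graph theory [18], a set of orbits is a *module* if each orbit outside it has the same linking number with all its members. A set is *unsplittable* if it cannot be divided into two non-empty parts with all linking numbers between the parts equal. A *rigid core* is an unsplittable module in which every permutation preserving the linking numbers fixes each orbit of some hexagon.

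**Lemma 5.** *Two unsplittable modules of the same size are equal or disjoint. A non-trivial symmetry maps every rigid core to a disjoint one.*

*Proof.* Suppose that $C\ne C'$ intersect, and take $z\in C'\setminus C$. It has one linking number $\lambda$ with all of $C$. For $y\in C\setminus C'$ and $x\in C\cap C'$ we get $L_{yx}=L_{yz}=\lambda$. This splits $C$, a contradiction. The second claim follows from the first and the Proposition. ∎

### 5.1. A meander of order 43

Take $P_j=x(x-1)(x-2)$ for all $j$ in (4). Then $a\prec b$ means that in each place either $a_j=0$ or $b_j=2$. The words $000$ and $222$ come first and last, both along the curve and along the axis. The other 25 words form a block, which we regard as a meander. Lemma 4 gives its partners as follows.

- The *vertices* $200,220,020,022,002,202$ form a hexagon.
- Each vertex has a *companion*, obtained by changing its unrepeated letter to $1$. The two are partners, and otherwise have the same partners. We call the pair a *cell*.
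- Each of the six permutations of $012$ has as its partners two neighbouring cells, with one such word for each side of the hexagon.
- Each of the six words with exactly two letters $1$ has as its partners one cell, with one such word for each cell.
- The word $111$ has no partner.

We call the twelve words in the third and fourth items *outer words*.

Every companion contains one letter $1$, so it is a downward crossing. By Lemma 3 we can replace it by a snake whose members have non-zero mutual linking number. The snake takes its place in the cell. Give four snakes length $3$, and give the remaining two, in neighbouring cells, odd lengths $5\le l<l'$. Call the resulting meander $W(l,l')$. Its order is $31+l+l'$, so $W(5,7)$ has order 43.

**Lemma 6.** *The orbits of $W(l,l')$ other than $111$ form a rigid core $C$. Its linking numbers, even up to a constant, determine $l$ and $l'$.*

*Proof.* The orbit $111$ has linking number $-1$ with every other orbit, so $C$ is a module. The graph of partners on $C$ is connected. So is its complement: no two outer words are partners, and every other orbit is a partner of only three of them. Hence $C$ is unsplittable.

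Call two orbits *twins* if they have the same linking number with every third orbit of $C$. A member of a cell has partners in that cell and in the two neighbouring cells. An outer word has partners in one or two cells. These sets of cells are all different, so twins lie in a common cell. A vertex is not a twin of a member of its snake, because only the vertex is a partner of the other members. The classes of twins with more than one element are therefore exactly the six snakes. This determines $l$ and $l'$.

A permutation preserving the linking numbers permutes the snakes, and preserves their lengths and hexagonal arrangement. So it preserves each snake. A vertex is the only orbit outside the snakes that has partners in its own snake and in both neighbouring ones. Hence every vertex is fixed. ∎

Any meander can be lengthened by one crossing. Lead its final end past all crossings, on a side not blocked by the other end, and cross the axis there. The old points then form a block.

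Apply this $n-43$ times to $W(5,7)$. The set $C$ remains a rigid core. No unsplittable set of its size contains an added orbit, since the latest one added would split off. For the same reason no such set contains $111$. So $C$ is the only rigid core of its size, and Lemma 5 excludes every non-trivial symmetry. Together with Lemma 1, this proves (b).

### 5.2. Almost all horseshoes

Let $M_n$ be the number of types of order $n$. The limit $\mu=\lim M_n^{1/n}$ exists and is finite, as is classical [19]. Indeed, lengthening gives $M_n\le M_{n+1}$, joining meanders end to end gives supermultiplicativity, and the Catalan numbers give an exponential upper bound.

Fix $W=W(l,l')$, of odd order $k$. It enters from above and leaves below, so it can be substituted for any downward crossing. An *occurrence* of $W$ is a block equal to $W$. By Lemmas 2 and 6, each occurrence contains a rigid core. The next lemma is an analogue of Kesten's pattern theorem [20].

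**Lemma 7.** *There is $c>0$ such that, for large $n$, the fraction of types with fewer than $cn$ occurrences of $W$ is at most $e^{-cn}$.*

*Proof.* Let $q=\lfloor\epsilon n\rfloor$, and let $A_n$ count the types with fewer than $q$ occurrences. Each has at least $(n-1)/2$ downward crossings. We can therefore substitute $W$ for $q$ of them in at least $(3\epsilon)^{-q}$ ways.

An occurrence in the new meander is either an old one or meets a substituted block. At most $2k-1$ occurrences meet a given substituted block, so there are fewer than $2kq$ in all. The new meander and the set of substituted occurrences determine the old meander and the chosen crossings. Thus
$$A_n(3\epsilon)^{-q}\le 2^{2kq}M_{n+kq},\qquad\text{and so}\qquad \frac{A_n}{M_n}\le\bigl(3\epsilon\,4^k\mu^k\bigr)^{q}e^{o(n)}.$$
Choose $\epsilon$ so small that the bracket is less than one. ∎

The only orbit of $W$ outside its core is $111$, which is not among the first two or the last two along the curve. So two overlapping occurrences have intersecting cores. By Lemma 5 these cores are equal, and then so are the occurrences. Thus distinct occurrences are disjoint. By Lemma 5 again, no orbit in any of their cores is symmetric. This proves the second statement of (c).

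For the first statement we must also exclude symmetries that exchange cores. Fix $R\ge2$, and take $2R$ variants $W_1,\dots,W_{2R}$ with different pairs $(l,l')$ and the same sum $l+l'$. The preceding argument shows that all occurrences of all these variants are disjoint.

Group the types of order $n$ into classes whose members differ only in which variant fills each occurrence. For a uniformly chosen member of a class, these choices are independent and uniform. By Lemma 7 we may restrict to classes with at least $cn$ occurrences.

Let $N_j$ be the number of rigid cores whose linking numbers agree with those of the core of $W_j$, up to relabelling and a constant. Within a class, $N_j$ is the number of occurrences of $W_j$ plus a constant. To see this, note that any further such core is disjoint from the cores of the occurrences. Exchanging variants only changes the lengths of two snakes, and so does not affect it. In particular $N=\sum N_j$ is constant on the class, and $1\le N\le n$.

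If there is a non-trivial symmetry, there is one of prime order $p$. By Lemma 5 it permutes the cores of each kind freely. So $p$ divides every $N_j$, and it is one of the at most $\log_2n$ prime factors of $N$.

Now condition on which pair $\{W_{2j-1},W_{2j}\}$ fills each occurrence. With probability tending to one, each pair is used at least $cn/2R$ times. The numbers of occurrences of $W_1,W_3,\dots,W_{2R-1}$ are then independent symmetric binomial variables. By unimodality, each lies in a given residue class modulo $p$ with probability at most $1/p+O(n^{-1/2})$, uniformly in $p$. The probability of a symmetry is therefore at most
$$\sum_{p\mid N}\Bigl(\frac1p+O(n^{-1/2})\Bigr)^R+o(1)\le\sum_{p\ \mathrm{prime}}p^{-R}+o(1).$$
Since $R$ is arbitrary, this completes the proof of (c).

## 6. Horseshoes of low order

Call a pure class $\beta$ *mirror symmetric* if $r\beta r=\beta^{-1}$ for some reflection $r$ whose mirror contains all marked points. This property is unchanged by inversion, conjugation and taking mirror images.

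**Lemma 8.** *If $\beta$ is mirror symmetric, the conclusion of (d) holds.*

*Proof.* The group of area-preserving diffeomorphisms of the plane and the group of all orientation-preserving ones both retract onto the rotations, by translation and rescaling. Both fibre over the space of $n$-point configurations. Hence every orientation-preserving isotopy class relative to the marked points has an area-preserving representative, unique up to area-preserving isotopy.

We may thus take $r$ to be a Euclidean reflection in suitable canonical coordinates. As in (3), $\beta$ is the class of $f_1=\gamma r\gamma^{-1}r$, where $\gamma$ preserves area and permutes the marked points. Then $rf_1r=f_1^{-1}$. The maps $f$ and $f_1$ are joined by area-preserving maps that fix every marked point. ∎

**Lemma 9.** *If the classes of a block and of the contracted meander are mirror symmetric, so is $\beta$.*

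*Proof.* Glue the two reflections along the boundary of the disc of Lemma 2, matching their mirrors. The resulting reflection $r$ satisfies $r\beta r=T^k\beta^{-1}$, where $T$ is the Dehn twist about this boundary. We have $rTr=T^{-1}$, and $T$ commutes with $\beta$. Conjugating once more by $r$ gives $\beta=T^{-2k}\beta$, so $k=0$. ∎

Give a singular meander the *weight* obtained by counting crossings once and touching points twice. Passing to a block or contracting one does not increase the weight. With at most two points the class is trivial, and with three points there is always a block. By induction, it suffices to treat singular meanders of weight at most 11 with at least four points and no block. The following list agrees with Belousov's table of irreducible meanders [10].

**Lemma 10.** *Up to the reflections of the plane in the two coordinate directions, and up to exchanging the sides of all arcs, there are two such meanders:*

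- *$\sigma=24153$, with the first three arcs below the axis and the last above;*
- *$\sigma=25314$, with the first two arcs above the axis and the last two below.*

*Proof.* Push each touching point through the axis, creating two adjacent crossings. Do the same at infinity if both ends lie on one side. On the sphere we obtain a closed curve that crosses a circle at $2N\le12$ points, numbered modulo $2N$.

Call an arc *short* if it joins adjacent crossings. The only short arcs are those just created. Any other would give a block of two points or, if it ends at infinity, a block of all points but one. So no two of the $b$ short arcs share an endpoint.

Each side has at least two short arcs, so $b\ge4$. If $b=N$, every second arc of the curve is short and all short arcs lie on one side, which is impossible. Hence $(N,b)$ is $(5,4)$, $(6,4)$ or $(6,5)$. One side has exactly two short arcs, and we may assume that it joins $i$ to $1-i$.

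Suppose $(N,b)=(6,5)$. The other side consists of three nested families of $u$, $v$ and $w$ arcs, with $u+v+w=6$. Its short arcs $(i,i+1)$ are spaced by $u+v$, $v+w$ and $w+u$, and have $i\in\{2,3,4\}\cup\{8,9,10\}$. Two of them belong to the same triple. After adding 6 if necessary, these have $i=2$ and $i=4$. Then $u=v=1$, $w=4$, and the third has $i=9$. The arcs $(1,6),(6,7),(7,12),(12,1)$ now close up, contradicting connectedness.

Suppose $b=4$. The other side joins $i$ to $2q+1-i$ for some $q$. Connectedness requires $\gcd(q,N)=1$. Disjointness of the short arcs requires $q\not\equiv0,\pm1\pmod N$. This leaves $N=5$ and $q=\pm2$, which are mirror images. For $q=2$ the curve visits
$$1,4,7,8,3,2,9,6,5,10.$$
Its symmetries $i\mapsto i+5$ and $i\mapsto3-i$, the latter exchanging the sides, act transitively on the four short arcs and on the two remaining crossings. Placing infinity at the arc $(10,1)$, or at the crossing $9$, gives the two meanders listed. ∎

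It remains to compute four braids. Slide the marked points vertically onto the axis. Let $t_i$ be the counterclockwise half twist of positions $i$ and $i+1$, with words acting from left to right.

Let $A$ be the positive braid that sorts the points from their order along the curve into their order along the axis. It takes the straight chain to $\ell$. Let $B$ take $\ell'$ to the straight chain; it is found by retracting the arcs one after another. Then $\beta^{-1}$ is conjugate to $AB$. Exchanging the sides of all arcs replaces $B$ by $\bar B$, in which every exponent is negated. With $D=t_2t_3t_2$, the braid relations give the following table.

| $\sigma$ | $A$ | $B$ | $AB$ | $A\bar B$ |
|---|---|---|---|---|
| 24153 | $t_2t_1t_4t_3$ | $t_3^{-1}t_2^{-1}(t_1t_2t_1)t_4^{-1}=t_3^{-1}t_1t_2t_4^{-1}$ | $t_2t_1^2t_2$ | $t_2(t_4t_3^2t_4)t_2^{-1}$ |
| 25314 | $t_2t_3t_4t_2t_1$ | $t_4t_3t_1t_2t_3$ | $Dt_1^2t_4^2D$ | $1$ |

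Each of the four products is conjugate to a braid equal to its own reverse. The reflection in the axis inverts every $t_i$, so it sends such a braid to its inverse. All four classes are therefore mirror symmetric, and Lemmas 8 and 9 prove (d).

The deformation in (d) is of the same general kind as those excluded in (a)–(c). It may create further fixed points.

## 7. Summary and conclusions

The question raised in [4] has a negative answer. Orbits that lie on one mirror inherit two linear orders, and the parities of their linking numbers record where these orders disagree. Three kicks per period suffice to produce a pattern that no such pair of orders can explain. Linking numbers survive every deformation, so the obstruction does not depend on hyperbolicity or on the route chosen.

The obstruction is also local. Almost every horseshoe of large order contains many copies of it and admits no symmetric deformation at all. Up to order 11, however, every complete horseshoe can be symmetrized. This range includes the orders met in the examples of [4].

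Two questions remain. The least order of a counterexample lies between 12 and 43, and we have not determined it. Our deformations keep the energy shell a solid torus, and we have not decided whether a counterexample exists among static potentials made of hills, whose shells have a different topology.

## References

[1] M. Hénon, *Ann. Astrophys.* **28** (1965) 499.

[2] P.H. Richter, H.J. Scholz and A. Wittek, *Nonlinearity* **3** (1990) 45.

[3] P. Cvitanović and B. Eckhardt, *Nonlinearity* **6** (1993) 277.

[4] L. Benet, C. Jung, T. Papenbrock and T.H. Seligman, *On the special role of symmetric periodic orbits in a chaotic system*, arXiv:chao-dyn/9806024.

[5] A. Gómez and J.D. Meiss, arXiv:nlin/0304035; M. Baake and J.A.G. Roberts, arXiv:math/0501151.

[6] P. Collins, *Forcing relations for homoclinic and periodic orbits of the Smale horseshoe map*, arXiv:math/0311188.

[7] F. Deloup, D. Garber, S. Kaplan and M. Teicher, *Palindromic braids*, arXiv:math/0410288; A. Merz, *The Alexander and Markov theorems for strongly involutive links*, arXiv:2406.13592.

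[8] H.G. Solari and R. Gilmore, *Phys. Rev. A* **37** (1988) 3096.

[9] J. Moser, *Trans. Amer. Math. Soc.* **120** (1965) 286.

[10] Y. Belousov, *Prime factorization of meanders*, arXiv:2112.10289; *Singular meanders*, arXiv:2512.23091.

[11] C. Rocha and B. Fiedler, *Meanders, zero numbers and the cell structure of Sturm global attractors*, arXiv:2002.00218, and references therein.

[12] B. Farb and D. Margalit, *A Primer on Mapping Class Groups* (Princeton University Press, 2012), Chapters 7–9.

[13] S.P. Kerckhoff, *Ann. of Math.* **117** (1983) 235.

[14] B. Dushnik and E.W. Miller, *Amer. J. Math.* **63** (1941) 600.

[15] G.E. Bredon, *Introduction to Compact Transformation Groups* (Academic Press, 1972), Chapter III.

[16] R. Devaney and Z. Nitecki, *Commun. Math. Phys.* **67** (1979) 137; S. Aubry and G. Abramovici, *Physica D* **43** (1990) 199.

[17] R. Ghrist, J.B. van den Berg and R.C. Vandervorst, *Invent. Math.* **152** (2003) 369.

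[18] T. Gallai, *Acta Math. Acad. Sci. Hungar.* **18** (1967) 25.

[19] S.K. Lando and A.K. Zvonkin, *Theoret. Comput. Sci.* **117** (1993) 227.

[20] H. Kesten, *J. Math. Phys.* **4** (1963) 960.
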